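\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Division rings with countably many types]
{A division ring with only countably many types is commutative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a division ring. The types over a finite subset of $D$ form a
compact space, and we use its derived series to show that if all these
spaces are countable, then $D$ is commutative. This answers a question of
Wagner, and yields Vaught's conjecture for prime rings.
\end{abstract}

\keywords{division ring, small theory, derived set, Vaught's conjecture}
\subjclass[2020]{Primary: 03C60; Secondary: 03C45, 16K40}
\maketitle

\section{Introduction}

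Let $D$ be a ring and let $B$ be a finite subset of $D$. A subset of $D^n$
is \emph{$B$-definable} if it is the solution set of a first order formula
in the language of rings with parameters from $B$, and \emph{definable} if
this holds for some $B$. The same words are applied to a map through its
graph. All our rings are associative and have an identity $1\ne0$, and
fields are commutative. We write $C(F)$ for the centralizer in $D$ of a
subset or element $F$.

A \emph{type} over $B$ is an ultrafilter on the Boolean algebra of
$B$-definable subsets of $D$. The set $S(B)$ of types over $B$ becomes a
compact Hausdorff space when we take as a base the sets
\[
U_X:=\{p\in S(B)\mid X\in p\},
\]
where $X\subseteq D$ is $B$-definable. Each $U_X$ is open and closed. A
$B$-definable map $f\colon X\to Y$ induces a continuous map
$f_*\colon U_X\to U_Y$, given by
\begin{equation}\label{Eaction}
W\in f_*(p)\Longleftrightarrow f^{-1}(W)\in p.
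\end{equation}
In particular, any group of $B$-definable permutations of $X$ acts on $U_X$
by homeomorphisms.

Following Belegradek (see \cite{Milliet13}), we call $D$ \emph{weakly
small} if $S(B)$ is countable for every finite $B\subseteq D$. A complete
theory is \emph{small} if for each $n$ it has only countably many complete
types in $n$ variables without parameters, and $D$ is small if its theory
is. Small rings are weakly small. Enlarging the language cannot decrease
the number of types, so the theorem below also covers division rings with
additional structure. Smallness is the natural hypothesis for Vaught's
conjecture \cite{Vaught61}, which says that a countable complete theory has
either countably many or $2^{\aleph_0}$ countable models: if the theory is
not small, then it has $2^{\aleph_0}$ of them.

Wedderburn's theorem on finite division rings has several model theoretic
analogues. Superstable division rings are commutative by work of Cherlin
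and Shelah \cite{CherlinShelah80}, and supersimple ones by work of Pillay,
Scanlon and Wagner \cite{PSW98}. Wagner proved that an infinite small field
is algebraically closed \cite{Wagner98}, and he asked whether every small
division ring is commutative (see \cite{Milliet07}). Milliet
\cite{Milliet07} showed that this is so in positive characteristic. In
\cite{Milliet13} he went on to prove that a weakly small division ring of
positive characteristic is locally finite dimensional over its center, and
is commutative if the characteristic is $2$. To our knowledge, Wagner's
question has remained open in characteristic $0$, and its weakly small
version in every characteristic other than $2$. We settle both.

\begin{Thm}\label{Tmain}
Every weakly small division ring is commutative.
\end{Thm}

Combining this with Wagner's theorem and some classical ring theory, we
obtain Vaught's conjecture for prime rings. These include all division
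rings, all domains and all simple rings.

\begin{Cor}\label{CVaught}
Let $R$ be an infinite prime ring and let $T$ be its complete theory in the
language of rings. If $R$ is a full matrix ring over an algebraically
closed field, then $T$ has exactly $\aleph_0$ countable models. Otherwise
$T$ is not small, and it has $2^{\aleph_0}$ countable models.
\end{Cor}

The method is the one by which Linnell \cite{Linnell11} proved that the
number of left orders of a group is never countably infinite. A group
acting on a countable compact Hausdorff space must preserve the last
nonempty derived set, which is finite, and this finite invariant set has
algebraic consequences. We apply it to translations and M\"obius
transformations acting on spaces of types. Arguments of this kind have an
independent history in model theory. The lemmas of
\S\ref{Spreliminaries} are versions of results of Wagner
\cite{Wagner91,Wagner98} and Milliet \cite{Milliet12,Milliet13}, and the
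strategy of reducing to the equation $xa-ax=1$ (Lemma \ref{Lcodim}) is
Milliet's \cite{Milliet07,Milliet13}.

The main new step is to rule out this equation in characteristic $0$. The
finite invariant set, together with partial fractions, shows that $D$ would
contain elements behaving like $e^{a^2/2}$ and $e^{x^2/2}$. These make the
Fourier automorphism of the Weyl algebra inner in $D$, and then $a$ is
conjugate to $-a$, which is impossible. The other new step is Lemma
\ref{Lbrauer}, where the Merkurjev--Suslin theorem disposes of finite
dimensional division algebras. This lets us avoid the question of whether
infinite weakly small fields are algebraically closed, which we do not
answer.

\section{Preliminaries}\label{Spreliminaries}

For a Hausdorff space $Y$, let $Y^{(\alpha)}$ denote its derived series.
Thus $Y^{(0)}=Y$, the set $Y^{(\alpha+1)}$ consists of the limit points of
$Y^{(\alpha)}$, and intersections are taken at limit ordinals. We start
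from the following fact \cite[Lemma 2.1]{Linnell11}.

\begin{Lem}\label{Lfinite}
If $Y$ is a nonempty countable compact Hausdorff space, then some
$Y^{(\alpha)}$ is finite and nonempty.
\end{Lem}

This $\alpha$ is unique, because $Y^{(\alpha+1)}=\emptyset$. Now fix a
weakly small ring $D$ and a finite subset $B$. For a nonempty
$B$-definable set $X\subseteq D$, let $\tau(X)=U_X^{(\alpha)}$ be the
finite set supplied by Lemma \ref{Lfinite}, and put
$r(X)=(\alpha,|\tau(X)|)$. We order these pairs lexicographically; this is
a well-ordering. We also put
\[
\Gamma=\Gamma_B:=\{d\in D\mid \{d\}\text{ is $B$-definable}\}.
\]
This is a subring containing $B$, and it is a division ring if $D$ is.
Any set definable with parameters from $\Gamma$ is $B$-definable.

\begin{Lem}\label{Lmaps}
Let $X$ and $Y$ be nonempty $B$-definable subsets of $D$.
\begin{enumerate}[\normalfont(a)]
\item\label{Lmapsa}
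If $f\colon X\to Y$ is a $B$-definable bijection, then $r(X)=r(Y)$ and
$f_*\tau(X)=\tau(Y)$.
\item\label{Lmapsb}
If $X\subseteq Y$, then $r(X)\le r(Y)$, and in case of equality
$\tau(X)=\tau(Y)$.
\item\label{Lmapsc}
If $f\colon D\to D$ is $B$-definable and its fibers have at most $n$
elements, where $n$ is finite, then $f_*\tau(D)\subseteq\tau(D)$.
\end{enumerate}
\end{Lem}

\begin{proof}
In \eqref{Lmapsa} the map $f_*$ is a homeomorphism. In \eqref{Lmapsb} the
set $U_X$ is open in $U_Y$, so $U_X^{(\alpha)}=U_X\cap U_Y^{(\alpha)}$ for
all $\alpha$, and both assertions follow.

For \eqref{Lmapsc}, suppose that distinct types $q_0,\dots,q_n$ have the
same image $p$. Choose pairwise disjoint sets $X_i\in q_i$. By
\eqref{Eaction} all the sets $f(X_i)$ belong to $p$, so they have a common
point, and this point has $n+1$ preimages. Hence the fibers of $f_*$ are
finite. Write $S=S(B)$, assume that
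$f_*S^{(\alpha)}\subseteq S^{(\alpha)}$, and let $q\in S^{(\alpha+1)}$.
Any neighborhood of $f_*(q)$ contains the images of infinitely many points
of $S^{(\alpha)}$, and therefore contains infinitely many points of
$S^{(\alpha)}$. So $f_*(q)\in S^{(\alpha+1)}$. By transfinite induction
$f_*S^{(\alpha)}\subseteq S^{(\alpha)}$ for all $\alpha$.
\end{proof}

\begin{Lem}\label{Lsubgroup}
Let $H_0\subseteq H$ be $B$-definable additive subgroups of $D$ with
$r(H_0)=r(H)$. Then $H\cap\Gamma\subseteq H_0$.
\end{Lem}

\begin{proof}
Let $w\in H\cap\Gamma$. Translation by $w$ is a $B$-definable permutation
of $H$, so it permutes the finite set $\tau(H)=\tau(H_0)$. A type in this
set therefore contains both $H_0$ and $H_0+w$. Hence these cosets meet,
and $w\in H_0$.
\end{proof}

\begin{Lem}\label{Lideal}
Suppose that $D$ is a division ring. Let $A$ be a $B$-definable additive
subgroup of $D$ and let $E$ be a division subring of $\Gamma$. If for
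every finite $F\subseteq E$ there is $w\in E\setminus0$ with
$Fw\subseteq A$, then $E\subseteq A$.
\end{Lem}

\begin{proof}
For finite $F\subseteq E$, the additive group
$H_F=\{y\in D\mid Fy\subseteq A\}$ is $B$-definable. Choose $F$ with
$r(H_F)$ least, and then choose $0\ne w\in E\cap H_F$. Given $e\in E$, put
$F'=F\cup\{ew^{-1}\}$. Then $H_{F'}\subseteq H_F$, so
$r(H_{F'})=r(H_F)$ by Lemma \ref{Lmaps}\eqref{Lmapsb} and minimality.
Lemma \ref{Lsubgroup} gives $w\in H_{F'}$, and so $e=ew^{-1}w\in A$.
\end{proof}

\begin{Lem}\label{Ldivisible}
Let $K$ be a weakly small field which is not algebraic over a finite field,
and let $n\ge1$. Then every element of $K$ is an $n$th power in $K$.
\end{Lem}

\begin{proof}
Let $b\in K^\times$. We use the notation above with $D=K$, choosing $B$ so
that $b\in B$ and the field $\Gamma$ is infinite. Then $S(B)$ is infinite,
so no point of $\tau(K)$ is isolated in $S(B)$.

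Call a subset of the projective line $K\cup\{\infty\}$ $B$-definable if its
intersection with $K$ is. The corresponding space of ultrafilters is
$S(B)$ with one isolated point added, so its last nonempty derived set is
still $\tau(K)$. The group $\PSL_2(\Gamma)$ acts on this space by
homeomorphisms, through M\"obius transformations, and hence permutes the
finite set $\tau(K)$. Being infinite and simple, it fixes every point of
$\tau(K)$.

Let $N=\{y^{2n}\mid y\in K^\times\}$. By Lemma \ref{Lmaps}\eqref{Lmapsc},
some $p\in\tau(K)$ contains $N\cup\{0\}$. Since $p$ is not isolated,
$\{0\}\notin p$ and so $N\in p$. Now $y\mapsto b^2y$ and $y\mapsto-1/y$
lie in $\PSL_2(\Gamma)$. Thus $b^2N$ and $-N$ belong to $p$ and so meet
$N$, which means that $b^2,-1\in N$. Therefore $b=\pm y^n$ for some $y$,
and $-1$ is itself an $n$th power.
\end{proof}

We shall apply Lemma \ref{Ldivisible} to \emph{definable fields} in $D$, by
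which we mean definable subsets $K$ of $D$ equipped with definable field
operations. These need not be the operations of $D$. Such a field is
weakly small. Indeed, suppose that it is defined over $B_0$ and that
$B\subseteq K$ is finite. Every subset which is $B$-definable in the field
$K$ is $(B\cup B_0)$-definable in $D$, so every type of $K$ over $B$
extends to an element of the countable space $S(B\cup B_0)$.

\section{Proof of Theorem \ref{Tmain}}

Until the proof of the theorem is complete, $D$ denotes a weakly small
division ring.

We need the following form of the Merkurjev--Suslin theorem
\cite{MerkurjevSuslin82}. If $\ell$ is a prime and $L$ is a field
containing a primitive $\ell$th root of unity, then the subgroup
$\Br(L)[\ell]$ of Brauer classes killed by $\ell$ is generated by the
classes of the symbol algebras $(b,c)_\ell$ with $b,c\in L^\times$. Such
an algebra is split when $b$ is an $\ell$th power. For this and the other
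standard facts on Brauer groups used below, see \cite{GilleSzamuely06}.

\begin{Lem}\label{Lbrauer}
A division subring of $D$ which is finite dimensional over its center is
commutative.
\end{Lem}

\begin{proof}
Suppose that $\Delta$ is a counterexample. We first replace it by a
definable one. Take a basis $1=e_1,\dots,e_m$ of $\Delta$ over its center,
let $F$ be the finite set of structure constants, and let $k$ be the center
of $C(F)$. Then $k$ is a definable subfield of $D$ which contains $F$ and
commutes with every $e_i$. Hence $E=ke_1+\dots+ke_m$ is a definable
subring. It is a finite dimensional $k$-algebra without zero divisors, so
it is a division ring, and it is not commutative. Its center $Z$ is
definable, and $[E:Z]=n^2$ with $n>1$.

The field $Z$ is not algebraic over a finite field, for otherwise any two
elements of $E$ would lie in a finite division subring, and so would
commute by Wedderburn's theorem. The class of $E$ in $\Br(Z)$ is
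nontrivial and has order dividing $n$. Thus $\Br(Z)[\ell]\ne0$ for some
prime $\ell\le n$.

Suppose that $\ell$ is the characteristic. By Lemma \ref{Ldivisible} the
field $Z$ is perfect. The multiplicative group of its separable closure is
then uniquely $\ell$-divisible. So is $\Br(Z)$, which is the second Galois
cohomology group with these coefficients, and we have a contradiction.

So $\ell$ is not the characteristic. Let $L$ be the abstract field
obtained by adjoining a primitive $\ell$th root of unity to $Z$, and let
$d=[L:Z]$. Since $d\le\ell-1<n^2$, there is a $Z$-linear bijection from
$L$ onto a $Z$-subspace of $E$. This makes the subspace into a definable
field in $D$; as additional parameters we only need the image of a
$Z$-basis of $L$ and its structure constants. By Lemma \ref{Ldivisible},
every element of $L$ is an $\ell$th power, so $\Br(L)[\ell]=0$ by the
Merkurjev--Suslin theorem. But the kernel of $\Br(Z)\to\Br(L)$ is killed
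by $d$, which is prime to $\ell$. Hence $\Br(Z)[\ell]=0$, again a
contradiction.
\end{proof}

The next lemma produces the analogue of $e^{a^2/2}$.

\begin{Lem}\label{Lexp}
Suppose that $D$ has characteristic $0$, and that $a,x\in D$ satisfy
$xa-ax=1$. Then there is $u\in D^\times$ such that $u^{-1}au=a$ and
$u^{-1}xu=x+a$.
\end{Lem}

\begin{proof}
Let $B=\{a,x\}$, write $[y,z]=yz-zy$, and let $\partial$ be the derivation
$y\mapsto[x,y]$ of $D$, so that $\partial a=1$. Let $K$ be the center of
$C(a)$, a $B$-definable subfield containing $a$. If $c\in C(a)$, then
$[\partial c,a]=\partial[c,a]-[c,1]=0$, so $\partial C(a)\subseteq C(a)$.
If also $y\in K$, then $[\partial y,c]=\partial[y,c]-[y,\partial c]=0$, so
$\partial K\subseteq K$. Since $K$ is commutative, the set of logarithmic
derivatives
\[
A=\{y^{-1}\partial y\mid y\in K^\times\}
\]
is an additive subgroup of $D$, and it is $B$-definable.

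For a polynomial $P$ over $\mathbb Q$ we have $\partial P(a)=P'(a)$. It
follows that $a$ is transcendental over $\mathbb Q$, and that
\begin{equation}\label{Epoles}
(a-j)^{-1}\in A\qquad\text{for all }j\in\mathbb Z.
\end{equation}
We check the hypothesis of Lemma \ref{Lideal} for
$E=\mathbb Q(a)\subseteq\Gamma$. Write a given finite subset of $E$ as
$F=\{f_1/g,\dots,f_t/g\}$, where $f_i,g\in\mathbb Q[a]$ and $g\ne0$.
Choose a positive integer $m$ larger than the degree of every $f_i$, and
put $h=(a-1)(a-2)\cdots(a-m)$. By partial fractions,
\[
\frac{f_i}{h}=\sum_{j=1}^m\frac{q_{ij}}{a-j}
\qquad\text{with }q_{ij}\in\mathbb Q.
\]
Let $n\ge1$ be a common denominator of the $q_{ij}$, and set $w=ng/h$.
Then $w\ne0$, and $Fw\subseteq A$ by \eqref{Epoles}.

Lemma \ref{Lideal} now shows that $\mathbb Q(a)\subseteq A$. In particular
there is $u\in K^\times$ with $u^{-1}(xu-ux)=a$, and this $u$ has the
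required properties.
\end{proof}

\begin{Lem}\label{Lweyl}
There are no $a,x\in D$ with $xa-ax=1$.
\end{Lem}

\begin{proof}
Suppose that $xa-ax=1$. If $D$ has characteristic $p>0$, then $a^p$ and
$x^p$ commute with both $a$ and $x$. The span of the elements $a^ix^j$
$(0\le i,j<p)$ over the field $\mathbb F_p(a^p,x^p)$ is then a
noncommutative finite dimensional division algebra, contrary to Lemma
\ref{Lbrauer}.

Now let the characteristic be $0$. We may apply Lemma \ref{Lexp} to the
pair $(a,x)$ and also to the pair $(x,-a)$. This gives inner automorphisms
$\theta$ and $\eta$ of $D$ such that
\[
\theta(a)=a,\quad\theta(x)=x+a,\qquad\eta(x)=x,\quad\eta(a)=a-x.
\]
We use the familiar factorization of a quarter turn into three shears.
The inner automorphism $\phi=\theta\eta\theta$ satisfies
\[
\phi(a)=\theta(a-x)=-x,\qquad\phi(x)=\theta\eta(x+a)=\theta(a)=a.
\]
Thus $\phi^2(a)=-a$, so $s^{-1}as=-a$ for some $s\in D^\times$. Let $K$ be
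the center of $C(a)$. Then $K\cap C(s)$ is a definable subfield of
characteristic $0$ which contains $a^2$. The only square roots of $a^2$ in
the field $K$ are $\pm a$, and neither commutes with $s$. This contradicts
Lemma \ref{Ldivisible}.
\end{proof}

\begin{Lem}\label{Lcodim}
Let $B\subseteq D$ be finite, let $\Gamma=\Gamma_B$, let $R$ be a
$B$-definable division subring of $D$, and let $a\in R\cap\Gamma$. Then
$R\cap\Gamma$ is finite dimensional as a right vector space over
$C(a)\cap R\cap\Gamma$.
\end{Lem}

\begin{proof}
Put $E=R\cap\Gamma$ and $C=C(a)\cap R$. Define $\delta\colon R\to R$ by
$\delta(y)=ya-ay$, and let $A=\delta(R)$. The map $\delta$ is
$B$-definable and right $C$-linear, and its kernel is $C$. By Lemma
\ref{Lweyl} we have $1\notin A$. Since $A$ is a right $C$-subspace, it
follows that $A\cap C=0$.

Therefore $\delta$ maps $A$ bijectively onto its subgroup $\delta(A)$. So
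$r(\delta(A))=r(A)$, and Lemma \ref{Lsubgroup} yields
$A\cap\Gamma\subseteq\delta(A)$. If $e\in E$, then
$\delta(e)\in A\cap\Gamma$, so there is a unique $y\in A$ with
$\delta(y)=\delta(e)$. Uniqueness shows that $y\in\Gamma$, and we have
$e-y\in C$. Consequently
\[
E=(C\cap\Gamma)\oplus(A\cap\Gamma),
\]
and $E/(A\cap\Gamma)$ has dimension $1$ as a right vector space over
$C\cap\Gamma$.

For finite $F\subseteq E$, the set $\{w\in E\mid Fw\subseteq A\}$ is the
intersection of the kernels of the right $(C\cap\Gamma)$-linear maps
$w\mapsto fw+(A\cap\Gamma)$, where $f\in F$. It therefore has codimension
at most $|F|$ in $E$. If $E$ were infinite dimensional, all these
subspaces would be nonzero, and Lemma \ref{Lideal} would give $1\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $B\subseteq D$ be finite. Since $B\subseteq\Gamma=\Gamma_B$, it is
enough to show that $\Gamma$ is commutative. Among the finite subsets of
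$\Gamma$ whose elements commute with each other, choose
$F=\{a_1,\dots,a_m\}$ with $r(C(F))$ least. Put $M=C(F)\cap\Gamma$. If
$a\in M$, then the elements of $F\cup\{a\}$ commute, so
$r(C(F\cup\{a\}))=r(C(F))$, and $M\subseteq C(a)$ by Lemma
\ref{Lsubgroup}. Thus $M$ is a field.

For $i=1,\dots,m$, apply Lemma \ref{Lcodim} with
$R=C(\{a_1,\dots,a_{i-1}\})$ and $a=a_i$. We find that $\Gamma$ has finite
dimension as a right vector space over $M$. Left multiplication then
embeds $\Gamma$ in a matrix ring over $M$, so $\Gamma$ satisfies a standard
polynomial identity. By Kaplansky's theorem \cite{Kaplansky48}, a division
ring with such an identity is finite dimensional over its center. Lemma
\ref{Lbrauer} now shows that $\Gamma$ is commutative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CVaught}]
If $R=M_m(K)$ with $K$ an algebraically closed field, then the models of
$T$ are the rings $M_m(K')$ with $K'$ algebraically closed of the same
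characteristic. The countable ones are classified by the transcendence
degree of $K'$, so there are $\aleph_0$ of them. If $T$ is not small, then
one of its type spaces is an uncountable compact metrizable space, and so
has $2^{\aleph_0}$ points. Each of these types is realized in a countable
model, and each countable model realizes only countably many, so $T$ has
$2^{\aleph_0}$ countable models. It remains to assume that $T$ is small
and to determine $R$.

Let $a$ be an element of any model $R'$ of $T$, and take $B=\{a\}$. The
sequence $r(a^nR')$ is nonincreasing, hence eventually constant, so
$a^n\in a^{n+1}R'$ for all large $n$ by Lemma \ref{Lsubgroup}. The same
holds on the other side. These conditions for $n$ imply those for $n+1$,
so by the compactness theorem there is a single $n\ge1$ such that
\begin{equation}\label{Efitting}
a^n\in a^{n+1}R\cap Ra^{n+1}\qquad\text{for all }a\in R.
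\end{equation}
In particular $a^n=0$ whenever $a$ is nilpotent.

Let $e_1,\dots,e_m$ be nonzero orthogonal idempotents. As $R$ is prime, we
can choose $x_i\in e_iRe_{i+1}$ successively so that
$x_1\cdots x_{m-1}\ne0$. Their sum $z$ satisfies $z^{m-1}\ne0$ and
$z^m=0$, so $m\le n$. We may therefore write $1=e_1+\dots+e_m$ with $m$ as
large as possible, and then each ring $Q=e_iRe_i$ has only the trivial
idempotents.

For $a\in Q$, \eqref{Efitting} gives $a^n\in a^{2n}Q\cap Qa^{2n}$. Hence
$Q$ is the direct sum of the right ideals $a^nQ$ and
$\{y\in Q\mid a^ny=0\}$. One of the two summands is zero, so either
$a^n=0$ or $a$ is a unit of $Q$. Thus $Q$ is a local ring
\cite[(19.3)]{Lam01} whose maximal ideal is nil of bounded index.
Levitzki's lemma \cite[Lemma 1.1]{Herstein69} says that a ring with a
nonzero nil ideal of bounded index has a nonzero nilpotent ideal. Since
$Q$ is prime, its maximal ideal is zero, and $Q$ is a division ring.

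It follows that each $e_iR$ is a minimal right ideal
\cite[(21.16)]{Lam01}. So the prime ring $R$ is semisimple, and
$R\cong M_m(Q)$ with $Q=e_1Re_1$. The division ring $Q$ is infinite, and
it is small because it is definable in $R$ with one parameter. By Theorem
\ref{Tmain} it is a field, and by Wagner's theorem \cite{Wagner98} it is
algebraically closed.
\end{proof}

\end{document}
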